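# Damping law and absence of revivals in a two-mode atom-molecule Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the large-$N$ dynamics of a resonant two-mode atom-molecule condensate prepared in the atomic mode. The population distribution is proved to equal an average of mean-field pulse trains over a single Gaussian variable, with an error $\exp[-c\log^3N/\log^2(N+t)]$. The solution therefore holds for times longer than any power of $N$, whereas mean-field theory fails at $t\sim\log N$. It fixes the constant in the $\sqrt N/\log N$ frequency law and gives the form of the damping. Successive returns first decay as $1/k$ and then exponentially. The atomic fraction then settles at $4/\log(256e^\gamma N)$, with no revival before $t=\exp[(\log N)^{3/2-\varepsilon}]$. The proof rests on formulas for the energies and spectral weights that are exact for every even $N$. A purely molecular initial state behaves differently: it recurs in a time polynomial in $N$.

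---

An atomic condensate coupled to a molecular mode was predicted to undergo large-amplitude conversion oscillations [1,2]. Vardi, Yurovsky and Anglin [3] solved the two-mode model numerically for up to 1000 atoms. They found that the oscillations are damped even without thermal modes, at a frequency that scales as $\sqrt N/\log N$, and traced both effects to the instability of the molecular state. Their analytic solution is linearized about that state, so it does not give the damping law or tell whether the oscillations come back.

The same Hamiltonian describes second-harmonic generation, where the first returns are reproduced by stochastic and classical-trajectory simulations [4,5]. A recent study finds close numerical agreement with a trajectory average and leaves its justification open [6]. Within the same approximation, Mathew and Tiesinga obtained long-time averages of order $1/\log N$ for unstable double-well and spinor condensates [7]. Pulse trains that start at the unstable point itself have been treated semiclassically [8], and by resummed perturbation theory [9]. The spectrum is that of a sextic oscillator [10], and Nougmanov has recently derived its asymptotics near the separatrix, leaving the dynamics open [11]. General rigorous semiclassical results reach times of order $\log N$, or small powers of $N$ on regular orbits of integrable systems [12]. For specially prepared packets at a hyperbolic point they reach powers of $\log N$ [13].

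Here we derive the damped oscillation of Ref. [3] in closed form and prove that the formula remains valid beyond every power of $N$. At such times, any power-law error in the energies scrambles the phases completely. We therefore use an exact quantization rule, and control the resulting sums by Vinogradov's method from number theory.

We take $N=2M$ atoms at zero detuning, with coupling frequency $\Omega$. Time is measured in units of $(\sqrt M\,\Omega)^{-1}$, so our $t$ is $\tau/\sqrt2$ in the notation of Ref. [3]. The Hamiltonian is

$$\hat H=\frac1{2\sqrt M}\left(\hat a^{\dagger2}\hat b+\hat b^\dagger\hat a^2\right).\tag{1}$$

On the states $|m\rangle$ with $m$ molecules and $N-2m$ atoms it acts as

$$\hat H|m\rangle=\sqrt M\,\big(j_{m+1}|m+1\rangle+j_m|m-1\rangle\big),\qquad j_m=\frac1M\sqrt{m(M-m+1)(M-m+\tfrac12)}.\tag{2}$$

The atomic fraction is $\hat x=\hat a^\dagger\hat a/N$, and the imbalance plotted in Ref. [3] is $s_z=1-2\langle\hat x\rangle$. Starting from pure atoms, mean-field theory gives the single pulse $x=\operatorname{sech}^2t$.

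Our main interest is the initial state $|0\rangle$. We also allow a molecular seed, that is, a normalized state $\sum_mc_m|m\rangle$ with finitely many coefficients, independent of $N$. Let $Z$ be a random variable distributed as the quadrature $\hat b+\hat b^\dagger$ of the seed. Its density is

$$\rho(\xi)=|p(\xi)|^2\rho_0(\xi),\qquad p=\sum_mc_mh_m,\qquad\rho_0(\xi)=\frac{e^{-\xi^2/2}}{\sqrt{2\pi}},\tag{3}$$

where $h_m=\mathrm{He}_m/\sqrt{m!}$ are the normalized Hermite polynomials. Without a seed, $Z$ is a standard Gaussian. Define

$$L=\log(16\sqrt M)=\tfrac12\log(128N),\qquad T_Z=\max\{1,\;L-\log|Z|\}.\tag{4}$$

Our main result is the following. *Let $f$ be smooth on $[0,1]$ with $f(0)=0$, and put $F(u)=f(\operatorname{sech}^2u)$. For all even $N$ and all $t\ge0$,*

$$\left|\langle f(\hat x)\rangle_t-\mathbb E\sum_{k\in\mathbb Z}F(t-kT_Z)\right|\le C\exp\left[-c\,\frac{\log^3N}{\log^2(N+t)}\right],\tag{5}$$

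*where $c>0$ is an absolute constant and $C$ depends only on $f$ and the seed.*

The error is a negative power of $N$ for $t\le N^A$, for any fixed $A$. It is smaller than every negative power of $\log N$ for $t\le\exp(L^{3/2-\varepsilon})$. Below, $c$ and $C$ may change from line to line, and $M$ is large in all estimates.

Before proving Eq. (5) we extract the damping law from it. The transform $\tilde F(\omega)=\int F(u)e^{i\omega u}du$ is even and decays rapidly together with all its derivatives. By Poisson summation,

$$\mathbb E\sum_kF(t-kT_Z)=\sum_{\ell\in\mathbb Z}I_\ell(t),\qquad I_\ell(t)=\mathbb E\left[\frac{\tilde F(2\pi\ell/T_Z)}{T_Z}\,e^{2\pi i\ell t/T_Z}\right].\tag{6}$$

The variable $G=-\log|Z|$ has density $\mathcal P(G)=e^{-G}[\rho(e^{-G})+\rho(-e^{-G})]$, which also decays rapidly with all its derivatives.

Take $\omega=1/T$ as the integration variable in $I_\ell$. The amplitude becomes $T\mathcal P(T-L)\tilde F(2\pi\ell\omega)$. Since $\partial_\omega=-T^2\partial_T$, its second derivative has $L^1$ norm $O(L^3)$, uniformly in $\ell$. Two integrations by parts give

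$$|I_\ell(t)|\le C\ell^{-2}\left(L^3t^{-2}+e^{-M}\right),\qquad\ell\ne0,\quad t\ge1,\tag{7}$$

where the last term comes from the cutoff at $T_Z=1$.

Now take $f(x)=x$, so that $\tilde F(0)=2$, and start from pure atoms. The damping has three stages.

In the first stage the returns are well separated. For fixed $k\ge1$ and $u$, only the $k$th pulse survives as $N\to\infty$, and $\langle\hat x\rangle_{kL+u}\to\mathbb E\operatorname{sech}^2(u-kG)$. This limit equals $k^{-1}\int\operatorname{sech}^2(v)\,\mathcal P((u-v)/k)\,dv$, so by Taylor's theorem its maximum is $2k^{-1}\max\mathcal P+O(k^{-3})$. For a Gaussian, $\mathcal P=\sqrt{2/\pi}\exp(-G-e^{-2G}/2)$ peaks at $G=0$. In physical units, the angular frequency and the limiting height of the $k$th return are therefore

$$\omega_{\rm osc}\simeq\frac{2\sqrt2\,\pi\sqrt N\,\Omega}{\log(128N)},\qquad x_k^{\max}=\sqrt{\frac8{\pi e}}\,\frac1k+O(k^{-3}).\tag{8}$$

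In the second stage $t/L^2$ is fixed and positive, and the returns overlap. Here $t/T_Z=t/L-Gt/L^2+o(1)$, and Eq. (7) allows us to take the limit term by term in Eq. (6). Using $\mathbb E|Z|^{i\omega}=2^{i\omega/2}\Gamma(\frac{1+i\omega}2)/\sqrt\pi$ we find

$$\langle\hat x\rangle_t=\frac2L\left[1+2\sum_{\ell\ge1}\frac{\cos(2\pi\ell t/L+\vartheta_\ell)}{\sqrt{\cosh(\pi^2\ell t/L^2)}}+o(1)\right],\tag{9}$$

with $\vartheta_\ell=\arg\mathbb E|Z|^{2\pi i\ell t/L^2}$. The oscillation now decays exponentially, with time constant $2L^2/\pi^2$.

In the third stage only $I_0=2\,\mathbb E(1/T_Z)=2/(L+\mathbb EG)+O(L^{-3})$ remains. Since $\mathbb EG=(\gamma+\log2)/2$, where $\gamma$ is Euler's constant,

$$\langle\hat x\rangle_t=\frac4{\log(256e^\gamma N)}+O(L^{-3})\qquad\text{for every }t\in\big[L^3,\ \exp(L^{3/2-\varepsilon})\big].\tag{10}$$

Thus the condensate stays almost entirely molecular at every instant of this interval.

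To prove Eq. (5) we determine the exact spectrum, find its large-$M$ form, compute the matrix elements of $f(\hat x)$, and finally estimate the sum over levels.

For the spectrum, put $g=M+3/4$ and $V(s)=gs^2+s^6/16$. Let $\mu_0<\mu_1<\cdots$ be the values of $\lambda$ for which

$$-y''+Vy=2\sqrt M\,\lambda\,y\tag{11}$$

has an even square-integrable solution. Dropping either term of $V$ gives $\mu_k\ge2k+\frac12$ and $\mu_k\ge c(k+1)^{3/2}/\sqrt M$. Define

$$\Theta(E)=\sum_{k\ge0}\arctan\frac E{\mu_k},\qquad T(E)=2\Theta'(E).\tag{12}$$

The function $T$ is even and strictly decreasing in $|E|$. The bounds on $\mu_k$ give $T\le CL$ and $|\Theta(E)|\le C|\sqrt ME|^{2/3}$.

For real $\nu$, define $E_\nu$ by $\Theta(E_\nu)=\pi\nu$, and write $T_\nu=T(E_\nu)$ and $\xi_\nu=E_\nu/\sqrt M$. Sums and products over $\nu$ will run through $\mathbb Z+M/2$. We claim that for every $M\ge1$,

$$\operatorname{spec}\hat H=\{E_\nu:\ \nu=-M/2,\dots,M/2\}.\tag{13}$$

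Moreover, if $v_\nu(m)$ are the real normalized eigenvectors with $v_\nu(0)>0$, then

$$w_\nu\equiv v_\nu(0)^2=K\,\frac{R(E_\nu)}{T_\nu},\qquad R(E)=\prod_{\nu>M/2}\left(1-\frac{E^2}{E_\nu^2}\right),\tag{14}$$

where $K$ is a normalization constant. Equation (13) is a case of the functional relations between sextic oscillators found by Suzuki and by Dorey, Dunning and Tateo [14]. We give a direct proof, which also yields Eq. (14).

Represent $|m\rangle$ by $z^{N-2m}/\sqrt{(N-2m)!\,m!}$. Then $2\sqrt M\hat H=\partial_z^2+z^2(M-z\partial_z/2)$. An eigenvector $v$ with energy $E$ becomes an even polynomial $\Pi(z)$, and $\phi=\Pi e^{-z^4/16}$ obeys the double-well equation [10]

$$-\phi''+(z^6/16-gz^2)\phi=-2\sqrt M\,E\,\phi.\tag{15}$$

These $M+1$ eigenfunctions have at most $M$ positive zeros each. By Sturm's theorem they are the lowest $M+1$ even states of the double well.

By Sibuya's theorem [15], Eq. (11) has a solution $y(s,\lambda)\sim s^{-N-3}e^{-s^4/16}$ for $|\arg s|<3\pi/8$, and this asymptotic form may be differentiated. The function $D(\lambda)=-y'(0,\lambda)$ is entire of order $2/3$. Hence $D(\lambda)=D(0)\prod_k(1-\lambda/\mu_k)$ with $D(0)>0$, and $\arg D(-iE)=\Theta(E)$ for real $E$. The rotated function

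$$Y(z)=e^{-i\pi(N+3)/4}\,y(e^{-i\pi/4}z,-iE)$$

solves Eq. (15). It satisfies $Y'(0)=i^{-M}D(-iE)$, and $Y\sim z^{-N-3}e^{z^4/16}$ as $z\to+\infty$. Equating the Wronskian $Y'\phi-Y\phi'$ at $0$ and at $+\infty$ gives

$$i^{-M}D(-iE)=\frac12\sqrt{\frac{M!}{N!}}\;\frac{v(0)}{v(M)}.\tag{16}$$

The right side is real, so every eigenvalue is a zero of

$$S(E)=\frac{i^{-M}D(-iE)-i^MD(iE)}{2i}.$$

On the real axis, $S=|D(-iE)|\sin(\Theta-\pi M/2)$.

Conversely, suppose that $S(E)=0$ with $E\le0$. Then $\operatorname{Im}Y$ is an even solution of Eq. (15). It decays at infinity, because the leading growing term of $Y$ is real. It does not vanish identically, because

$$Y'(0)\overline{Y(0)}=-e^{-i\pi/4}\int_0^\infty\left[|y'|^2+(V+2i\sqrt ME)|y|^2\right]ds$$

is not real for $E\le0$. So $-2\sqrt ME$ is an even level of the double well. If $E\ge\min\operatorname{spec}\hat H$, it is one of the lowest $M+1$, and $E$ is an eigenvalue of $\hat H$. The spectrum is symmetric under $E\to-E$, as conjugation by $(-1)^m$ shows, and so are the zeros of $S$. The eigenvalues are therefore the $M+1$ central zeros, which proves Eq. (13).

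The product formula for $D$ gives $|D(-iE)|\ne|D(iE)|$ for nonreal $E$. Thus $S$ has only real zeros, and they are simple. Hadamard's theorem gives $S\propto PR$, with $P(E)=\det(E-\hat H)$. At an eigenvalue this implies $|D|\,\Theta'\propto|P'|R$. The corner element of the resolvent of a tridiagonal matrix gives $v(0)v(M)\propto1/P'(E)$. Multiplying by Eq. (16) yields $v(0)^2\propto|D|/|P'|\propto R/\Theta'$, which is Eq. (14).

We next pass to large $M$. Let $E$ be complex, with $|\arg E|\le\pi/4$ and $M^{0.47}\le|E|\le M^{0.53}$, and put $Q_\pm=V\pm2i\sqrt ME$. On $s\ge0$ we have $\operatorname{Re}\sqrt{Q_\pm}>0$ and $|Q_\pm|\asymp V+\sqrt M|E|$.

Olver's theorem [16] then bounds the relative error of the WKB approximation to $y$ and $y'$ by a multiple of $\int_0^\infty|Q_\pm^{-1/4}(Q_\pm^{-1/4})''|\,ds=O(1/|E|)$. Thus

$$D(\mp iE)=\text{const}\times Q_\pm(0)^{1/4}\exp\left[\int_0^\infty\big(\sqrt{Q_\pm}-\sqrt V\big)ds\right]\big[1+O(1/|E|)\big],$$

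with a constant independent of $E$. We differentiate the logarithm of $e^{2i\Theta}=D(-iE)/D(iE)$, applying Cauchy's estimate to the error. In a slightly smaller region this gives

$$T=\sqrt M\sum_\pm\int_0^\infty Q_\pm^{-1/2}ds+O(|E|^{-2}).$$

Set $s=g^{1/4}r$ and $\eta=\pm2i\sqrt ME/g^{3/2}$. Dropping $r^6$ below $r=|\eta|^{1/6}$, and dropping $\eta$ above it, we find

$$\int_0^\infty\frac{dr}{\sqrt{r^2+r^6/16+\eta}}=\frac12\log\frac{32}\eta+O(|\eta|^{2/3}).$$

Consequently,

$$T(E)=\log\frac{16M}E+O(M^{-1/4}),\qquad|\arg E|\le\frac\pi5,\quad M^{0.48}\le|E|\le M^{0.52}.\tag{17}$$

By monotonicity, $T\asymp L$ for all real $|E|\le M^{0.52}$.

We shall repeatedly use an elementary fact. Over any interval, a sum differs from the corresponding integral by at most the supremum plus the total variation of the summand. The same quantity bounds an alternating sum. Since $d\xi_\nu/d\nu=2\pi/(\sqrt MT_\nu)$, this converts sums over $\nu$ into integrals over $\xi$.

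The bound on $\Theta$ gives $E_\nu\ge c\nu^{3/2}/\sqrt M$ for $\nu>0$. Hence $\kappa=M\sum_{\nu>M/2}E_\nu^{-2}$ is bounded, and $R=e^{-\kappa\xi^2}[1+O(M^{-0.9})]$ for $|\xi|\le M^{0.01}$. From Eq. (2),

$$\sum w_\nu=1,\qquad\sum w_\nu\xi_\nu^2=1-\frac1{2M},\qquad\sum w_\nu\xi_\nu^4\le3.$$

The last inequality shows that $|\xi_\nu|>M^{0.01}$ contributes $O(M^{-0.02})$ to the first two sums. With Eq. (14), those two sums give

$$\frac{K\sqrt M}{2\pi}\int_{|\xi|\le M^{0.01}}\xi^{2n}e^{-\kappa\xi^2}d\xi=1+O(M^{-0.02}),\qquad n=0,1.$$

The ratio of the second integral to the first decreases with $\kappa$, which forces $\kappa=\frac12+O(M^{-0.02})$. Therefore

$$w_\nu=\frac{2\pi\rho_0(\xi_\nu)}{\sqrt M\,T_\nu}\big[1+O(M^{-0.01})\big],\qquad|\xi_\nu|\le\Lambda\equiv\sqrt{\delta\log M}.\tag{18}$$

The small absolute constant $\delta$ will be fixed shortly.

We now turn to the eigenvectors with $|\xi_\nu|\le\Lambda$. They have the form $v_\nu(m)=\sqrt{w_\nu}\,q_m(\xi_\nu)$, where $q_0=1$ and $j_{m+1}q_{m+1}+j_mq_{m-1}=\xi q_m$. Introduce

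$$\beta_m=\sqrt m\Big(1-\frac mM\Big),\qquad u_m=\operatorname{artanh}\sqrt{\frac mM},\qquad e_m=\frac{i^me^{-iEu_m}}{\sqrt{\beta_m}}.$$

Note that $\hat x=\operatorname{sech}^2u_m$ on $|m\rangle$, and that $du_m/dm=1/(2\sqrt M\beta_m)$.

Consider the range $\Lambda^2\le m\le M-M^{0.9}$, and put $d=\min(m,M-m)$ and $\epsilon=\xi/(2\beta_m)$. Here $|\epsilon|\le0.6$. The phase $Eu_m$ advances by $\epsilon[1+O(1/d)]$ per step. The two numbers $j_{m+1}/\sqrt{\beta_m\beta_{m+1}}$ and $j_m/\sqrt{\beta_m\beta_{m-1}}$ both equal $1+O(1/d)$, and they differ by $O(d^{-2})$. It follows that

$$j_{m+1}e_{m+1}+j_me_{m-1}-\xi e_m=O(\beta_m|e_m|r_m),\qquad r_m=d^{-2}+|\epsilon|/d+|\epsilon|^3.$$

Define the complex amplitude $A_m$ by $q_k=\operatorname{Re}(A_me_k)$ for $k=m,m+1$. Since the argument of $e_{m+1}/e_m$ stays away from $0$ and $\pi$,

$$|A_m-A_{m-1}|\le Cr_m|A_{m-1}|,\qquad\sum_{m\ge m'}r_m\le C\Lambda^3\big(m'^{-1/2}+M^{-0.3}\big),\tag{19}$$

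where the sum is restricted to the stated range.

For $m\le\Lambda^2+1$, each step of the recurrence multiplies $\max(|q_{m-1}|,|q_m|)$ by at most $1+C\Lambda/\sqrt m$. Together with Eq. (19), this bounds by $e^{C\Lambda^2}$ all forward transfer matrices between indices up to $m_0+1$, where $m_0=\lceil M^{0.1}\rceil$.

The same estimates hold for the Hermite recurrence, in which $j_m$ and $\beta_m$ become $\sqrt m$ and $Eu_m$ becomes $\xi\sqrt m$. The one-step matrices of the two recurrences differ by $O(\Lambda m/M)$. Hence

$$|q_m-h_m|\le e^{C\Lambda^2}M^{-0.8},\qquad m\le m_0+1,\tag{20}$$

and the two amplitudes $A_{m_0}$ differ by at most $e^{C\Lambda^2}M^{-0.7}$. The classical asymptotic formula [17]

$$h_m(\xi)=[\pi\rho_0(\xi)]^{-1/2}m^{-1/4}\big[\cos(\xi\sqrt m-m\pi/2)+o(1)\big]$$

identifies the limit of the Hermite amplitude. Applying Eq. (19) to both recurrences from $m_0$ onward, we get $|A_m-(\pi\rho_0)^{-1/2}|\le e^{C\Lambda^2}M^{-0.05}$.

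Fix $\delta$ so that all the factors $e^{C\Lambda^2}$ above are at most $M^{0.01}$. With Eq. (18) we obtain

$$v_\nu(m)=\sqrt{\frac2{\sqrt M\,T_\nu\beta_m}}\left[\cos\Big(E_\nu u_m-\frac{m\pi}2\Big)+O(M^{-0.01})\right],\qquad m_0\le m\le M-M^{0.9}.\tag{21}$$

In the matrix element $f_{\nu\nu'}=\sum_mF(u_m)v_\nu(m)v_{\nu'}(m)$, the terms with $m>M-M^{0.9}$ contribute $O(M^{-0.1})$, because $f(0)=0$. Those with $m<m_0$ contribute $O(M^{-0.3})$, because $w_\nu\le CM^{-1/2}$. The rest equals

$$\frac2{\sqrt{T_\nu T_{\nu'}}}\sum_m\frac{F(u_m)}{2\sqrt M\beta_m}\Big[\cos\big((E_\nu-E_{\nu'})u_m\big)+(-1)^m\cos\big((E_\nu+E_{\nu'})u_m\big)+O(M^{-0.01})\Big].$$

Apart from the sign $(-1)^m$, both cosine summands have supremum and total variation $O(M^{-0.4})$. The alternating sum is thus negligible, and the other becomes an integral over $u$:

$$f_{\nu\nu'}=\frac{\tilde F(E_\nu-E_{\nu'})}{\sqrt{T_\nu T_{\nu'}}}+O(M^{-0.01}),\qquad|\xi_\nu|,|\xi_{\nu'}|\le\Lambda.\tag{22}$$

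We can now write the dynamics as a sum over levels. Let $\mathcal W$ be the window $M^{-0.01}\le|\xi_\nu|\le\Lambda$. By Eqs. (18) and (20), the initial amplitudes in $\mathcal W$ are

$$\psi_\nu=\left[\frac{2\pi\rho_0(\xi_\nu)}{\sqrt MT_\nu}\right]^{1/2}p(\xi_\nu),$$

up to an error $O(M^{-c})$ in norm. Since $\sum_{\mathcal W}|\psi_\nu|^2=1-O(M^{-c})$, the rest of the state has norm $O(M^{-c})$.

To keep the errors in Eq. (22) from accumulating, we restrict the matrix to a band. Let $\chi$ be a smooth function supported in $[-1,1]$ with $\chi(0)=1$, and let $B=M^{0.001}$. The matrix $\chi((E_\nu-E_{\nu'})/B)f_{\nu\nu'}$ is the average of $e^{i\hat Hs/B}f(\hat x)e^{-i\hat Hs/B}$ over $s$, weighted by the Fourier transform of $\chi$. Equation (2) gives $\|[\hat H,f(\hat x)]\|\le C$, so this matrix differs from $f(\hat x)$ by $O(1/B)$ in norm. It has $O(BL)$ nonzero entries per row, so inserting Eq. (22) costs $O(BLM^{-0.01})$ in norm.

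Within the band, with $\nu'=\nu+\ell$, Eq. (17) gives

$$T_{\nu'}=T_\nu+O(M^{-1/4}),\qquad E_{\nu'}-E_\nu=\frac{2\pi\ell}{T_\nu}+O(|\ell|M^{-1/4}),\qquad\psi_{\nu'}=\psi_\nu+O(M^{-1/2}).$$

We make these replacements in the amplitudes, but not in the time-dependent phases. Only $O(BL)$ levels, each of weight $O(M^{-1/2})$, are affected by the edges of $\mathcal W$. Removing $\chi$ again costs $O(1/B)$, since $\tilde F$ decays rapidly. Thus, uniformly for all $t$,

$$\langle f(\hat x)\rangle_t=\sum_{|\ell|\le M^{0.002}}\Sigma_\ell(t)+O(M^{-c}),$$

$$\Sigma_\ell(t)=\sum_{\nu\in\mathcal W}\frac{2\pi\rho(\xi_\nu)}{\sqrt M\,T_\nu}\,\frac{\tilde F(2\pi\ell/T_\nu)}{T_\nu}\,e^{it(E_{\nu+\ell}-E_\nu)}.\tag{23}$$

Because $\sum_\ell T^{-1}|\tilde F(2\pi\ell/T)|\le C$ for $T\ge1$, the same restrictions on $\ell$ and $\xi$ change Eq. (6) by $O(M^{-c})$.

For $t\le M^{0.1}$, Eq. (17) lets us replace the phase in $\Sigma_\ell$ by $2\pi\ell t/T_Z$ at $Z=\xi_\nu$, with an error $O(M^{-0.14})$. The summand then has supremum and total variation $O(M^{-0.3})$, so the sum becomes the integral $I_\ell$. This proves Eq. (5) for these times, and it shows that $\Sigma_0=I_0+O(M^{-c})$.

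For $t>M^{0.1}$, the terms $I_\ell$ with $\ell\neq0$ are negligible by Eq. (7). It remains to show that the corresponding $\Sigma_\ell$ are negligible too, since this is where a quantum revival would appear. By symmetry we take $\nu>0$. The phase in Eq. (23) is $2\pi\theta(\nu)$, with

$$\theta(\nu)=t\int_\nu^{\nu+\ell}\frac{d\nu'}{T_{\nu'}},$$

and we need its derivatives to high order.

Fix a point $\nu_*$ with $M^{0.485}\le E_*\le M^{0.515}$. Put $z=E/E_*-1$ and

$$\zeta=\frac{2\pi(\nu-\nu_*)}{E_*T_*}=\int_0^z\frac T{T_*}\,dz.$$

On the disk $|z|\le\frac12$, Eq. (17) gives $T=T_*-\log(1+z)+O(M^{-1/4})$. Hence $d\zeta/dz=1+O(1/L)$, and $1/T$ is an analytic function of $\zeta$ on $|\zeta|\le\frac14$. Dropping the error term in $T$ changes this function by $O(M^{-1/4})$, and its $r$th Taylor coefficient by $O(4^rM^{-1/4})$.

With the error term dropped, $\partial_\zeta T^{-1}=T_*(1+z)^{-1}T^{-3}$ and

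$$\partial_\zeta\big[(1+z)^{-r}T^{-n}\big]=-T_*(1+z)^{-r-1}T^{-n-1}\,(r-n/T).$$

Only $n\le2r+1$ occurs at order $r$. By induction, the $r$th Taylor coefficient is $(-1)^{r-1}/(rT_*^2)$, with a relative error of at most $(1+3/T_*)^{r-1}-1$. Both errors are relatively small for $r\le L^{2/3}$.

Also $2\pi\nu_*=\int_0^{E_*}T\,dE\asymp E_*T_*$. The derivatives of $1/T_\nu$ have fixed signs, so the bounds survive the integration over $\nu'$. Throughout the window we obtain

$$C^{-r}\Phi\le\frac{\nu^r}{r!}|\theta^{(r)}(\nu)|\le C^r\Phi,\qquad\Phi=\frac{t|\ell|}{L^2},\qquad1\le r\le L^{2/3}.\tag{24}$$

Split the window into dyadic blocks $[X,2X]$, where $M^{0.48}\le X\le M^{0.51}$. Let $U$ be the sum of $e^{2\pi i\theta(\nu)}$ over any subinterval of a block. If $\nu$ is a half-integer, shifting it by $\frac12$ only changes $C$ in Eq. (24). We use two known estimates.

The first is van der Corput's [18]. If $|\theta^{(r)}|\asymp\Phi X^{-r}$ for $1\le r\le5$, then

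$$|U|\le CX\big[(\Phi/X^5)^{1/30}+1/\Phi\big].$$

Since $\Phi\ge M^{0.09}$, this is $O(XM^{-c})$ whenever $\Phi\le X^4$.

The second is Vinogradov's [19]. Suppose that $\Phi\ge X^4$, that $\alpha\ge1$ satisfies $\log\alpha\,\log^2\Phi<10^{-3}\log^3X$, and that

$$\alpha^{-r^3}\Phi\le\frac{\nu^r}{r!}|\theta^{(r)}(\nu)|\le\alpha^{r^3}\Phi\qquad\text{for }1\le r\le10\left\lceil\frac{\log\Phi}{\log X}\right\rceil+1.$$

Then, with an absolute constant $C$,

$$|U|\le C\alpha X\exp\left(-2^{-18}\frac{\log^3X}{\log^2\Phi}\right).$$

By Eq. (24), these hypotheses hold with a constant $\alpha$ provided that $\log t\le c_0L^{3/2}$, where $c_0$ is a small constant. For larger $t$, Eq. (5) is trivial, because its left side is bounded.

In both cases $|U|\le CX\mathcal E$, where $\mathcal E$ denotes the exponential in Eq. (5). On a block we have $\xi_\nu\asymp\xi_X\equiv X/(\sqrt ML)$. The amplitude in Eq. (23) has supremum and total variation there at most

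$$\frac{Ce^{-c\xi_X^2}}{\sqrt ML^2\,(1+\ell^2/L^2)}.$$

Partial summation, followed by the sum over $\ell\ne0$, bounds the contribution of a block by $C\xi_Xe^{-c\xi_X^2}\mathcal E$. The sum over dyadic blocks is $O(\mathcal E)$. This completes the proof of Eq. (5).

Finally, we ask how the damping depends on the initial state and what happens at still longer times. A seed changes the height of the early returns to $2k^{-1}\max\mathcal P+O(k^{-3})$ and the plateau to $2/(L+\mathbb EG)+O(L^{-3})$. It cannot change the exponential rate in Eq. (9). Indeed, the recurrence of the gamma function shows that the factor $|p|^2$ multiplies $\mathbb E|Z|^{i\omega}$ only by a nonzero polynomial in $\omega$.

The plateau also describes typical times on the whole time axis. For fixed $\ell\ne0$, the frequency $E_{\nu+\ell}-E_\nu$ is strictly monotonic on each half of $\mathcal W$, so each value occurs at most twice. The infinite-time average of $|\Sigma_\ell|^2$ is therefore $O(M^{-1/2})$. By Eq. (23), the root-mean-square deviation of $\langle f(\hat x)\rangle_t$ from $I_0$ over infinite time is $O(N^{-c})$.

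Exceptional times must nevertheless exist. By Chebyshev's inequality and $T\le CL$, a state has weight at least $1-\eta$ on some set of $n\le1+CL\sqrt{\langle\hat H^2\rangle/\eta}$ levels. Dirichlet's theorem then provides, for any $t_0>0$, a time in $[t_0,\,t_0\lceil1/\eta\rceil^n]$ at which all their phases are within $2\pi\eta$ of zero. At that time the state is within $2\pi\eta+2\sqrt\eta$ of its initial value.

For the atomic state, $\langle\hat H^2\rangle=M-\frac12$. Taking $t_0=L^3$ gives a recurrence before $\exp(C_\eta\sqrt N\log N)$, so the plateau cannot last forever. For the molecular state, $\langle\hat H^2\rangle=\frac12$, and a recurrence occurs between $t_0$ and $t_0N^{C_\eta}$. The absence of polynomial-time revivals in Eq. (10) is thus a property of association that dissociation does not share.

In conclusion, the damping of atom-molecule oscillations in the two-mode model is dephasing over one quadrature of the initial molecular field. Equation (5) makes this statement quantitative for times beyond any power of $N$, and it yields the frequency, the two decay laws and the final population, Eqs. (8)–(10). The result is limited to exact resonance and even $N$. The constant $c$ obtained here is very small, so the bound is asymptotic and does not supply a useful error bar at $N=1000$. The first revival of the atomic condensate occurs between $\exp[(\log N)^{3/2-\varepsilon}]$ and $\exp(C\sqrt N\log N)$. Locating it within this range remains open.
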